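# Event synchronization without surrogates: an exact and asymptotically optimal method to detect directed coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

Event synchronization counts nearly coincident events in two signals and infers a leader from their order. Its significance is usually judged with surrogates, and the leader need not be the driver. We construct a version that supplies its own chance level. Later inter-event intervals of the target signal mark times at which an event could have occurred, each with an exactly known probability. The target may be any renewal or finite-state semi-Markov train with unknown interval laws, and it may drive the other signal arbitrarily. False alarms are controlled at every record length and under continuous monitoring.

We apply the method analytically to three problems. It finds the right driver in an oscillator for which the usual delay asymmetry points the wrong way. It detects a fraction $\epsilon$ of precisely coupled events after about $1/\epsilon$ events, where adaptive event synchronization needs order $1/\epsilon^2$. For general stationary ergodic coupling, its detection time is, to leading order, the shortest possible even for a test that knows the model.

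## I. Introduction

Event synchronization (ES) was introduced by Quian Quiroga, Kreuz and Grassberger [1] as a fast measure of synchrony and delay. Its adaptive coincidence window underlies SPIKE-synchronization and SPIKE-order [2–4], and its applications range from EEGs to extreme rainfall [5]. The chance level is known for Poisson trains [6], but the measure also responds to the serial structure of each train [7].

Work on the significance of such coincidences follows two lines.

1) One line gives guarantees for finite records. It includes jitter methods, which assume conditional uniformity given the reference train [8,9], an exact test with a specified Poisson background [10], permutations of independent trials [11], and bounds for time-shifted surrogates [12]. These null hypotheses do not allow the target to act arbitrarily on the source.

2) The other line allows such feedback. It includes modulated renewal models [13], tests of local independence [14], and estimators of transfer entropy [15,16]. Here significance rests on large-sample limits or approximate surrogates.

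Universal inference [17] does not directly close this gap, since the maximal likelihood over all continuous interval laws is infinite.

In this paper we obtain a form of ES that is exact for finite records, allows arbitrary feedback, needs no knowledge of the interval laws, and is asymptotically optimal. We know of no earlier method with these four properties.

Several ingredients are borrowed. Obtaining a fair coin from the order of two exchangeable values goes back to von Neumann [18]. Betting on the order within pairs or batches was used to test exchangeability in [19]. Moving a spike between its neighbors is the basis of joint-interval dithering [20], and sign tests that tolerate feedback are known in econometrics [21]. The new step is to turn the unused intervals of a batch into exact event probabilities on the time axis shared by the two signals.

## II. Exact chance level and driver-response asymmetry

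Let $x$ have events at times $t^x_i$ and $y$ at times $t_j$, with $t_0=0$ and intervals $I_j=t_j-t_{j-1}$. Time may be continuous or sampled. In [1], $c(y|x)$ counts the pairs with $0<t_j-t_i^x\le\tau_{ij}$, with weight $1/2$ for simultaneous events. The window $\tau_{ij}$ is half the smallest of the four adjacent intervals. With $m_x$ and $m_y$ events, synchronization and delay are measured by

$$Q=\frac{c(y|x)+c(x|y)}{\sqrt{m_xm_y}},\qquad q=\frac{c(y|x)-c(x|y)}{\sqrt{m_xm_y}}. \tag{1}$$

To describe the memory of $y$, we give each interval a *state* $s_j$. This is a prescribed function of a fixed number of preceding intervals, with finitely many values. Conditionally on the history up to $t_0$, our null hypothesis $H_0$ is:

- **(a)** Given the earlier intervals, $I_j$ has law $F_{s_j}$. The $F_s$ are arbitrary unknown laws on $(0,\infty)$.
- **(b)** For each $t$, the past $x_{<t}$ and the whole train $y$ are conditionally independent given $y_{<t}$.

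With one state, (a) covers all renewal trains. For sampled signals with bounded intervals, it covers all Markov chains of intervals of a given order. Condition (b) is Granger non-causality: $x$ does not help to predict $y$. The train $x$ may be bursty, non-stationary, or completely determined by the past of $y$.

Some restriction like (a) is unavoidable. Every deterministic pair of trains satisfies (b), so a test of level $\alpha$ under (b) alone could reject no data set with probability above $\alpha$.

For each state, list its intervals in order of occurrence and cut the list into *batches* of prescribed sizes $K_1,K_2,\ldots$. The *pool* $P_j$ consists of $I_j$ and the later members of its batch, with multiplicities. For every distinct value $a\le I_j$ in $P_j$ we place a *trial* at time $g=t_{j-1}+a$, and set

$$\xi=\mathbf 1\{a=I_j\},\qquad p=\frac{\#\{v\in P_j:v=a\}}{\#\{v\in P_j:v\ge a\}}. \tag{2}$$

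Trials with $\xi=1$ are the events of $y$, and we call the others *silent*. The numbers $p$ are Nelson–Aalen hazard increments [22], computed from the pool alone. For example, the batch $(3,1,2)$ gives events at times $3,4,6$, with $p=1,\frac12,1$, and silent trials at times $1,2$, with $p=\frac13,\frac12$.

We number the trials $k=1,2,\ldots$ in time order. On-line, they are processed up to the first interval whose batch is incomplete. Batches of size $K$ give at most $K$ trials per event.

Let $J_k\in\{0,1\}$ be any coincidence indicator determined by the two trains strictly before $g_k$. It may signal an event of $x$ at a lag in $(d,d+\delta]$. It may also use the adaptive window, restricted to the two backward intervals. We define

$$W_n(y|x)=\sum_{k\le n}J_k(\xi_k-p_k),\qquad Q^*_n(y|x)=\frac{W_n(y|x)}{\sum_{k\le n}\xi_k(1-p_k)}. \tag{3}$$

Thus $W_n$ is the number of coincidences minus the number expected by chance. When its denominator is positive, $Q_n^*\le1$. Equality holds when all events with $p_k<1$, and no silent trials, are coincident.

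To assess significance, we choose bounded weights $w_k>0$, determined by $p_1,\ldots,p_k$ and the trains before $g_k$. For a countable list of such rules $w^{(i)}$, with $\pi_i>0$ and $\sum_i\pi_i=1$, put

$$Z_n[w]=\prod_{k\le n}\frac{w_k^{\xi_k}}{1+p_k(w_k-1)},\qquad Z_n=\sum_i\pi_iZ_n[w^{(i)}]. \tag{4}$$

We raise an *alarm* when $Z_n\ge1/\alpha$.

**Result 1.** *Under $H_0$, $W_n$ is a martingale with mean zero and variance $\mathbb E\sum_{k\le n}J_kp_k(1-p_k)$. For batches of size 2, the successive nonzero steps of $2W_n$ form a simple symmetric random walk, possibly stopped. For all batch sizes,*

$$\mathbb P(Z_n\ge1/\alpha\text{ for some }n)\le\alpha. \tag{5}$$

To prove this, we first consider $y$ alone. By (a), it can be generated from independent infinite stacks, one per state, with independent entries of law $F_s$ (cf. [23]). Each interval is the next unread entry of the stack of its state. Entries that are never read are taken independent of the data.

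Let $\mathcal B$ be the unordered contents of all batches. Given $\mathcal B$, their orders are independent and uniform. Since the stack to be read is determined by entries already read, $I_j$ is a uniform draw from $P_j$, given $\mathcal B$ and the earlier intervals. If it has not ended before age $a$, it therefore ends at $a$ with the probability in Eq. (2). Hence

$$\mathbb E[\xi_k\mid\mathcal Y_k]=p_k,\qquad \mathcal Y_k=\sigma(\mathcal B,\xi_1,\ldots,\xi_{k-1}). \tag{6}$$

Note that $\mathcal Y_k$ determines $g_k$, $p_k$ and $y_{<g_k}$.

Next we add $x$. Let $\mathcal G_k$ be generated by $\mathcal Y_k$ and $x_{<g_k}$. These $\sigma$-fields increase with $k$. Take a rational $u\ge0$, a bounded function $f$ of $x_{<u}$, and a bounded $\mathcal Y_k$-measurable $U$. By (b), $\bar f=\mathbb E[f\mid y,\mathcal B]$ depends only on $y_{<u}$. So $\mathbf 1\{u<g_k\}\bar f$ is $\mathcal Y_k$-measurable, and Eq. (6) gives

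$$\mathbb E\big[U\mathbf 1\{u<g_k\}f\,(\xi_k-p_k)\big]=\mathbb E\big[U\mathbf 1\{u<g_k\}\bar f\,(\xi_k-p_k)\big]=0.$$

The variables $U\mathbf 1\{u<g_k\}f$ are closed under products and generate $\mathcal G_k$. By the monotone class theorem,

$$\mathbb P(\xi_k=1\mid\mathcal G_k)=p_k. \tag{7}$$

Since $J_k$ is $\mathcal G_k$-measurable, the martingale property and the variance follow. For batches of size 2, $p_k$ is $1/2$ or $1$. A step is then nonzero exactly when $J_k=1$ and $p_k=1/2$. This is known from $\mathcal G_k$, and the sign is fair by Eq. (7). Finally, each factor in Eq. (4) has conditional mean 1. Thus $Z_n$ is a nonnegative martingale starting at 1, and Eq. (5) is Ville's maximal inequality [24]. ∎

Two variants follow from the same proof. First, to test independence instead of (b), we may put all of $x$ into $\mathcal G_k$. Two-sided windows and simultaneous events are then allowed.

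Second, the event rate may drift. Take one state and $K=2$. Replace (a) by independent intervals with densities, such that the hazards of the first and second member of each batch obey $h(a)\le\Gamma h'(a)$. Let $\mathcal Y_k$ contain only the earlier batches and the minimum $a$ of the current pair. The first interval is the shorter one with probability
$$\frac{h(a)}{h(a)+h'(a)}\le\frac{\Gamma}{1+\Gamma}.$$
Use this bound in place of $p_k=1/2$, with weights $w_k\ge1$. Each factor then has conditional mean at most 1, and Eq. (5) still holds.

## III. Applications

We now study three kinds of coupling. Throughout, $M_\alpha$ is the number of events of $y$ recorded after $t_0$ when the alarm is raised.

### A. A driven oscillator

Let $y$ have independent intervals, uniform on $[1,1.1]$, and let $x$ repeat each event of $y$ after a delay of $0.9$. All adaptive windows lie in $[0.5,0.55]$. Each event of $x$ is thus matched to the *next* event of $y$, which follows within $0.2$. We get $Q\to1$ and $q\to1$, so the response appears as a perfect leader. SPIKE-order uses the same matching and gives the same answer. The danger of reading delays causally was already noted in [1].

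Here $H_0$ holds for $x\to y$. Our method therefore reports this direction with probability at most $\alpha$, whatever rules enter Eq. (4).

For $y\to x$, take $K=2$ and lags in $(7/8,1]$. Consider a batch $(I,I')$ of $x$. If $I<I'$, its first trial is an event at lag $0.9$, and the walk steps up. Otherwise the trial is silent, at lag $0.9-(I-I')$, and the walk steps down only if $I-I'<0.025$. These two steps have probabilities $1/2$ and $7/32$. Hence $2W(x|y)$ rises on average by $9/32$ per batch, while $W(y|x)$ has no drift.

### B. Rare and precise coupling

Let $y$ be any renewal train with intervals of at least $\rho>0$. Let $x$ contain an independent Poisson background of rate $\lambda$. In addition, each event of $y$ has, independently with probability $\epsilon\le1/2$, a *precursor* in $x$. The lags are drawn independently from a law on $(d,d+\delta]$, with $\delta\le\rho/2$. Write

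$$b=1-e^{-\lambda\delta},\qquad \gamma=\mathbb P(|I_1-I_2|\ge\delta),\qquad \Delta=\tfrac12\epsilon\gamma(1-b),$$

and assume $\gamma>0$.

We use $K=2$ and the window $(d,d+\delta]$. The weight is $(1+\kappa)/(1-\kappa)$ at coincident trials and 1 elsewhere. Here $\kappa$ is a power of $1/2$ between $\Delta/[3(b+\epsilon)]$ and twice this value.

**Result 2.** *If this rule has weight $\pi$ in Eq. (4), then*

$$\mathbb E M_\alpha\le\frac{36\,(b+\epsilon)}{\epsilon^2\gamma^2(1-b)^2}\,\ln\frac{2}{\pi\alpha}. \tag{8}$$

*Conversely, let $d=0$ and let the lags be uniform. Suppose the rejection probability of a test on $[0,t_m]$ exceeds its value at $\epsilon=0$ by $\beta>0$. Then*

$$m\ge\max\left\{\frac\beta\epsilon,\ \frac{\lambda\delta\ln(1+4\beta^2)}{\epsilon^2}\right\}. \tag{9}$$

*If the test sees $x$ only through $m_x$ and the adaptive counts $c(y|x)$ and $c(x|y)$, then*

$$\beta\le C\sqrt{\epsilon+\epsilon^2m}, \tag{10}$$

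*where $C$ depends only on $\lambda\rho$.*

To derive Eq. (8), shift $x$ by $d$. In a batch $(I,I')$ only the first trial can move the walk. Its window lies inside the first interval, and the only precursor it can contain is that of the event ending this interval. The steps of different batches are therefore independent and identically distributed.

Let $u_\pm$ be the probabilities of steps up and down. The background contributes equally to both. A precursor is always in the window if $I<I'$. If $I>I'$, it can be there only when $I-I'<\delta$. Consequently,

$$u_+-u_-\ge\Delta,\qquad u_++u_-\le b+\epsilon.$$

A step multiplies $Z[w]$ by $1\pm\kappa$. Since $\kappa\le1/3$ and $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, the mean gain of $\ln Z[w]$ per batch is at least

$$\kappa\Delta-\kappa^2(b+\epsilon)\ge\frac{2\Delta^2}{9(b+\epsilon)}.$$

The alarm comes no later than the passage of $\ln Z[w]$ through $\ln[1/(\pi\alpha)]$, and the overshoot is below $\ln2$. Wald's identity, with two events per batch, gives Eq. (8).

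For Eq. (9), note that $\beta$ is at most the total variation distance between the two models. This is at most $m\epsilon$, which bounds the probability of any precursor. Also, given $y$, the likelihood ratio is

$$\prod_{j\le m}\Big(1-\epsilon+\frac{\epsilon N_j}{\lambda\delta}\Big),$$

where $N_j$ counts the events of $x$ in $[t_j-\delta,t_j)$. Its second moment under the null is $[1+\epsilon^2/(\lambda\delta)]^m$. The Cauchy–Schwarz inequality then gives $4\beta^2\le e^{m\epsilon^2/(\lambda\delta)}-1$.

For Eq. (10), use the same $y$ and background in both models, and put $\zeta=\rho/20$. Measure times from $t_j$, where $1\le j<m$. Call $j$ *good* if:

1. $t_j$ has no precursor;
2. each of the zones $[-9\zeta,-8\zeta]$ and $[8\zeta,9\zeta]$ contains at least two background events;
3. the core $(-8\zeta,8\zeta)$ is either empty or contains exactly one event, lying in $(-\zeta,0)$, $(0,\zeta)$ or $(7\zeta,8\zeta)$.

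Events in the two zones have windows of at most $\zeta/2$ and are never matched. They also prevent the core from affecting any window outside. The three positions in item 3 give, respectively, one count in $c(y|x)$, one count in $c(x|y)$, and no match.

Condition on $y$, the precursors, the set of good indices, and the background outside the good cores. Let there be $N_g$ good indices and $N_p$ precursors. The numbers $(n_1,n_2,n_3)$ of nonempty cores of the three types are multinomial with $N_g$ draws. The four probabilities, including that of an empty core, are proportional to $(1,\lambda\zeta,\lambda\zeta,\lambda\zeta)$. In either model,

$$\big(m_x,\,c(y|x),\,c(x|y)\big)=V+(n_1+n_2+n_3,\ n_1,\ n_2),$$

with $V$ fixed by the conditioning. An added event affects only its own matches and those of its two neighbors. The two values of $V$ thus differ by at most $3N_p$ per coordinate, which amounts to $O(N_p)$ unit shifts of $(n_1,n_2,n_3)$.

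Given the other two, each $n_i$ is binomial. The total variation distance between a binomial and its unit shift equals its largest probability. After averaging, a unit shift therefore costs $O((N_g+1)^{-1/2})$. Both $N_p$ and $N_g$ are binomial, with $\mathbb EN_p^2\le\epsilon m+\epsilon^2m^2$ and $\mathbb E(N_g+1)^{-1}=O(1/m)$. Applying Cauchy–Schwarz to $\mathbb E[N_p(N_g+1)^{-1/2}]$ gives Eq. (10). ∎

None of $d$, $\delta$ or $\epsilon$ has to be known. We can mix over the windows $(i2^{-l},(i+2)2^{-l}]$ and $\kappa=2^{-r}$, with

$$\pi\propto[(i+1)(|l|+1)r]^{-2},\qquad i\ge0,\ l\in\mathbb Z,\ r\ge1.$$

Every lag range lies in such a window of less than four times its width. Equation (8) applies to that window, provided its width is at most $\rho/2$.

Now fix $\alpha$, $\lambda$ and a nondegenerate interval law, and let $\epsilon\to0$ with $d=0$ and $\lambda\delta\le\epsilon$. A window of width about $\epsilon/\lambda$ shows that this mixture needs $O(\epsilon^{-1}\ln\ln\epsilon^{-1})$ events. By Eq. (9), every test needs order $\epsilon^{-1}$. By Eq. (10), tests based on the adaptive $Q$ and $q$ need order $\epsilon^{-2}$, however precise the coupling. The same holds for SPIKE-synchronization and the bivariate Synfire indicator [3], which are functions of the same counts.

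### C. General stationary coupling

Finally, assume only that the pair of trains, seen from successive events of $y$, is stationary and ergodic. Let $F_s$ be the law of $I_1$ given $s_1=s$, and let $\Lambda_s(da)=F_s(da)/F_s[a,\infty)$ be its hazard measure. Denote by $H(t)$ the strict past of both trains, seen from $t$. We compare the pasts seen at events with those expected by chance:

$$\mu(A)=\mathbb P(H(t_1)\in A),\qquad \nu(A)=\mathbb E\int_{(0,I_1]}\mathbf 1\{H(a)\in A\}\,\Lambda_{s_1}(da).$$

Both are probability measures, since $\mathbb E\Lambda_{s_1}(0,I_1]=1$. Let $D$ be the relative entropy of $\mu$ with respect to $\nu$.

Suppose $y$ has an intensity $\lambda_y$ given the joint past. Then $\Lambda_s(da)=h_s(a)\,da$, and $\mu$ is given by the same formula as $\nu$, with $\lambda_y$ in place of $h_s$. Thus

$$D=\mathbb E\ln\frac{\lambda_y(t_1)}{h_{s_1}(I_1)}. \tag{11}$$

If the states capture the memory of $y$ taken alone, this is the transfer entropy from $x$ to $y$ per event [15]. Otherwise it also contains the remaining memory of $y$.

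We use batch sizes $K_r=r+1$ and one list of rules for all processes. Let $\mathcal A$ be the countable algebra generated by the statements "$x$ (or $y$) has exactly $i$ events in $[t-v,t-u)$", with rational $0\le u<v$. A rule consists of a positive, rational-valued, $\mathcal A$-simple function $w$ and an integer cap $L$. It uses $w_k=w(H(g_k))$, except that $w_k=1$ once the $p$'s of the earlier trials in the current interval sum to more than $L$.

The $i$th rule is kept at weight 1 until $i$ events have occurred and the record covers its lags. This changes only finitely many of its factors, and leaves finitely many rules active at any time.

**Result 3.** *If $0<D\le\infty$, this test satisfies*

$$\limsup_{\alpha\to0}\frac{M_\alpha}{\ln(1/\alpha)}\le\frac1D\quad\text{almost surely}. \tag{12}$$

*Suppose also that $D<\infty$ and that the trains have bounded intensities and no common events. Then any tests with false alarm probability at most $\alpha$ under $H_0$, even tests designed for the true process, have alarm times $M'_\alpha$ with*

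$$\lim_{\alpha\to0}\mathbb P\Big(M'_\alpha\le\frac{\ln(1/\alpha)}{D+\eta}\Big)=0\quad\text{for every }\eta>0. \tag{13}$$

To prove Eq. (12), recall that relative entropy is the supremum of $\sum_A\mu(A)\ln[\mu(A)/\nu(A)]$ over finite partitions from any generating algebra [25]. Letting $w$ approach $\mu(A)/\nu(A)$ on each cell gives

$$D\le\sup_w\Phi(w),\qquad \Phi(w)=\int\ln w\,d\mu-\int(w-1)\,d\nu. \tag{14}$$

Fix a rule $(w,L)$. The logarithm of each factor in Eq. (4) is at least $\xi_k\ln w_k-p_k(w_k-1)$. Let $G_{j,N}$ be the sum of these bounds over interval $j$, when its pool consists of $I_j$ and the next $N-1$ intervals of the same state. This is a stationary sequence in $j$, and the cap ensures

$$|G_{j,N}|\le B_L=\max|\ln w|+(L+1)\max|w-1|.$$

As $N\to\infty$, the empirical distribution function of the pool converges uniformly to that of $F_{s_j}$, by the ergodic Glivenko–Cantelli theorem. Almost surely $F_{s_j}[I_j,\infty)>0$. Integration by parts then shows that the cumulative sums of the $p$'s converge to $\Lambda_{s_j}(0,a]$, uniformly for $a\le I_j$.

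Along the interval, $w$ is a step function with finitely many steps. Put $A_j=\Lambda_{s_j}(0,I_j]$. On $\{A_j<L\}$ the cap is eventually inactive, so

$$G_{j,N}\to G_j=\ln w(H(t_j))-\int_{(0,I_j]}\big[w(H(t_{j-1}+a))-1\big]\Lambda_{s_j}(da).$$

The variable $G_j$ is integrable, with mean $\Phi(w)$.

For each $N_0$, the fraction of intervals whose actual pool is smaller than $N_0$ tends to zero. We apply the ergodic theorem to $\inf_{N\ge N_0}G_{j,N}$ and then let $N_0\to\infty$. With $n(m)$ the number of trials up to $t_m$, this gives almost surely

$$\liminf_{m\to\infty}\frac1m\ln Z_{n(m)}[w]\ge\mathbb E[G_1;A_1<L]-B_L\,\mathbb P(A_1\ge L).$$

Since $A_1$ is integrable, the right side tends to $\Phi(w)$ as $L\to\infty$. The mixture dominates a fixed multiple of each $Z[w]$. By Eq. (14), therefore, $\liminf_m m^{-1}\ln Z_{n(m)}\ge D$.

It remains to account for the wait until batches are complete. Those open at event $m$ have size $O(\sqrt m)$, and every state that occurs has a positive frequency. They are thus complete by event $m+o(m)$, which proves Eq. (12).

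For Eq. (13) we use the classical change of measure. Let $\mathbb P_0$ have the same history up to $t_0$ as $\mathbb P$. Afterwards, generate $y$ from the laws $F_s$, taking an exponential law for any state of probability zero. Generate $x$ from independent Poisson noise, with its original intensity as a function of the past. Then $\mathbb P_0$ satisfies $H_0$.

In the point-process likelihood [26] the terms of $x$ cancel. The log-likelihood ratio up to $t_m$ is

$$R_m=\sum_{j\le m}\Big[\ln\frac{\lambda_y(t_j)}{h_{s_j}(I_j)}-\int_{t_{j-1}}^{t_j}\lambda_y\,dt+A_j\Big].$$

The integral and $A_j$ both have mean 1. By Eq. (11) and the ergodic theorem, $R_m/m\to D$ under $\mathbb P$. Since $\mathbb P_0(M'_\alpha\le m)\le\alpha$,

$$\mathbb P(M'_\alpha\le m)\le\alpha\,e^{m(D+\eta/2)}+\mathbb P\big(R_m>m(D+\eta/2)\big).$$

For $m=\lfloor\ln(1/\alpha)/(D+\eta)\rfloor$, both terms vanish as $\alpha\to0$. ∎

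## IV. Conclusion

We have given event synchronization an exact chance level that remains valid when the target drives the source. With batches of two intervals, the random-walk picture of [1] becomes exact, and the number of events needed to detect rare precise coupling falls from order $\epsilon^{-2}$ to nearly $\epsilon^{-1}$. With growing batches, the method attains the optimal detection time $\ln(1/\alpha)/D$ without knowing the interval laws or the form of the coupling.

An alarm rejects (a) and (b) jointly, so reading it as coupling requires states that describe the memory of the target. This is a stronger assumption than the stationarity used by time-shift tests of independence. A hidden common source can also make $x$ predictive of $y$. All results here are analytical, and the choice of states and batch sizes for real recordings remains to be studied.
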